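# Reconstruction of Wigner-positive quantum mechanics from Liouville mechanics with an uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of quantum theory follows from classical mechanics and a limit on knowledge? Bartlett, Rudolph and Spekkens obtained Gaussian quantum mechanics from an uncertainty principle and a maximum-entropy postulate. We discard the second postulate and obtain the entire subtheory with a non-negative Wigner representation: its preparations, measurements and transformations, for any number of degrees of freedom. No larger subtheory can be obtained on the same phase space. Heisenberg's principle says that the excess of an oscillator's action over $\hbar/2$ has non-negative mean. Our restriction asks the same of products of such excesses, before and after Bayesian updating. We prove that no restriction on moments of bounded order can replace it when the ancillas are Gaussian. If two explicit non-Gaussian ancillas are available, however, $\Delta q\,\Delta p\ge\hbar/2$ alone suffices.

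## I. Introduction

Can the positivity of the density operator be derived from a restriction on what an agent may know about a classical system? For Gaussian distributions it can. Bartlett, Rudolph and Spekkens [1] required a phase-space distribution to satisfy the uncertainty relation and to have maximal entropy given its covariance matrix. The resulting theory, epistemically restricted Liouville (ERL) mechanics, is operationally equivalent to Gaussian quantum mechanics.

The entropy postulate, which Ref. [1] justifies by its outcome, excludes every non-Gaussian distribution from the start. That paper closes by asking whether another restriction could yield a larger subtheory, and argues that none can, because any additional unitary generates all unitaries. This argument leaves room for additional *mixed* states and *irreversible* operations. Many of these have non-negative Wigner representations without being mixtures of Gaussian ones.

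We give a restriction that yields exactly this larger subtheory. It is stated in terms of classical expectation values and one constant with units of action. We prove three results.

1. The restricted classical theory is operationally equivalent to Wigner-positive quantum mechanics. The same theory follows from the ordinary Heisenberg inequality once two fixed distributions are available as ancillas (Theorem 1).
2. With Gaussian ancillas, no restriction on moments of bounded order gives this equivalence, even if it is imposed on all posteriors obtained from arbitrarily many copies (Theorem 2).
3. No phase-space reconstruction that contains Gaussian quantum mechanics can be larger (Theorem 3).

### A. Earlier work bearing on this article

The program of epistemic restrictions is due to Spekkens [2]. Budiyono and Rohrlich [3] obtain more of quantum mechanics than Ref. [1] by extending the ontology, which we do not do.

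Wigner-positive states that are not Gaussian mixtures were found by Bröcker and Werner [4]. Wigner-positive circuits are classically simulable [5], and Wigner positivity of a state is equivalent to noncontextuality for quadrature measurements [6]. These results start from the quantum formalism. The Wigner-positive subtheory is the subject of the first entry in a recent list of open problems [7]. One natural candidate restriction, that the entropy be at least that of the vacuum, is now known to exclude some Wigner-positive states [8].

The uncertainty relation for a single distribution does not make it a Wigner function [9]. Complete criteria exist, including the Kastler–Loupias–Miracle-Sole conditions [10] and Nha's Fock-basis conditions [11]. There are also hierarchies of moment matrices [12] and uncertainty relations for arbitrary operators [13]. All of these transcribe operator positivity using the operator product or Hilbert-space matrix elements. Nha [11] asked for a criterion purely in terms of uncertainty relations in phase space. Theorem 1 supplies one for probability distributions.

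Several tools are borrowed. The filter in Lemma 3 is the classical counterpart of noiseless attenuation [14]. Lemma 4 adapts the fact that single photons and postselected Gaussian operations can prepare arbitrary states [15]; its use of sums of powers of linear forms follows Aralov *et al.* [16]. Lemma 5 is in the spirit of the activation of bound resources [17]. Transformations are treated by the Choi isomorphism [18], as in Ref. [1]. Appendix A uses the idea of a pseudo-distribution [19].

### B. Plan of the paper

Section II fixes notation, and Sec. III states the restriction. Section IV proves the equivalence and draws some consequences. Theorems 2 and 3 are proved in the appendices.

## II. Preliminaries

### A. Liouville mechanics

A system with $n$ degrees of freedom has ontic state $z=(z_1,\dots,z_n)\in\mathbb R^{2n}$, where $z_j=(q_j,p_j)$. An *epistemic state* is any Borel probability measure on this space. We set the constant of action, later identified with $\hbar$, to 1.

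Let $g(w)=\pi^{-1}e^{-|w|^2}$ on $\mathbb R^2$, so that $\Delta q\,\Delta p=1/2$. We also write $g$ for products of copies of $g$. The *elementary operations* are the following.

- **(O1)** Adjoin an independent degree of freedom with distribution $g$.
- **(O2)** Apply an affine symplectic map.
- **(O3)** Read out one degree of freedom $w$ with noise $g$, so that the outcome $y$ has likelihood $g(y-w)$. Discard that degree of freedom and update the others by Bayes' rule.

All three are allowed in ERL mechanics. A *descendant* of $\mu$ is an epistemic state obtained from $\mu$ by a finite, possibly empty, sequence of elementary operations, with any outcomes.

### B. Quantum mechanics

The facts recalled here are standard [20]. Let $D_z$ be the displacement operators, $|z\rangle=D_z|0\rangle$ the coherent states, $\Pi$ the parity operator, and $A_z=2^nD_z\Pi D_z^\dagger$. A trace-class operator $T$ has the bounded Wigner function $W_T(z)=(2\pi)^{-n}\mathrm{Tr}(TA_z)$. In the other direction, every finite signed measure defines a bounded Hermitian operator
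$$\hat\mu=\int A_z\,\mu(dz),$$
which need not be positive. We have
$$\langle y|\hat\mu|y\rangle=(2\pi)^n(g*\mu)(y),\qquad \langle y|T|y\rangle=(2\pi)^n(g*W_T)(y). \tag{1}$$
Coherent-state expectations determine a bounded operator. Convolution with $g$ is injective on tempered distributions, because the Fourier transform of $g$ has no zeros.

For one mode, the number state $|k\rangle$ has Wigner function $W_k(w)=(-1)^kL_k(2|w|^2)g(w)$, where $L_k$ is the Laguerre polynomial. Let $N$ be the number operator. For $0<s<1$ put
$$\beta=\frac{1-s}{1+s},\qquad b_s(w)=\frac{2e^{-\beta|w|^2}}{1+s},\qquad e_s(w)=\frac{2s|w|^2}{(1+s)^2}-\frac{s}{1+s}.$$
Then $\mathrm{Tr}(s^NA_w)=b_s(w)$ and $s\,\partial_sb_s=e_sb_s$. Hence, for $0\le m\le n$,
$$\mathrm{Tr}\big[\hat\mu\,N_1\cdots N_m\,s^{N_1+\dots+N_n}\big]=\int\prod_{j\le m}e_s(z_j)\prod_{j\le n}b_s(z_j)\,\mu(dz). \tag{2}$$

**Lemma 1 (Dictionary).**

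(a) If $W_T$ is integrable, then $\widehat{W_T}=T$. If $\hat\mu$ is trace class, then $\mu$ has density $W_{\hat\mu}$, its total mass is $\mathrm{Tr}\,\hat\mu$, and its marginals correspond to partial traces.

(b) If $\hat\mu\ge0$, then $\hat\mu$ is trace class.

(c) Up to a positive factor, (O1), (O2) and (O3) send $\hat\mu$ to $\hat\mu\otimes|0\rangle\langle0|$, to $U\hat\mu U^\dagger$, and to the partial matrix element $\langle y|\hat\mu|y\rangle$, respectively. Here $U$ ranges over all Gaussian unitaries.

*Proof.* The identifications of operators with densities follow from Eq. (1). Take $m=0$ in Eq. (2) and let $s\to1$. Since $0<b_s\le2$ and $b_s\to1$, the right side tends to the total mass. This gives the trace, and it gives (b) by monotone convergence. The same limit on a subset of the modes gives the marginals. Part (c) follows from the tensor-product form of $A_z$, its symplectic covariance, and $\langle y|A_w|y\rangle=2\pi g(y-w)$. ∎

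We also use the Bargmann representation, in which a vector is an entire function and $|k\rangle$ is $x^k/\sqrt{k!}$. Passive Gaussian unitaries act by unitary changes of the variables. For $0<\lambda<1$, a two-mode squeezer whose second input is the vacuum acts as
$$f(u)\mapsto\sqrt{1-\lambda^2}\;f\big(\sqrt{1-\lambda^2}\,u\big)\,e^{\lambda ux}. \tag{3}$$
For $f=1$ it produces the Gaussian vector $\Omega_\lambda\propto\sum_k\lambda^k|k,k\rangle$.

## III. Epistemically restricted Liouville mechanics without entropy maximization

### A. The epistemic restriction

Define the *excess action* of the $j$th degree of freedom by
$$E_j=\tfrac12(q_j^2+p_j^2)-\tfrac12 .$$
This random variable is negative near the origin. For one degree of freedom, Heisenberg's inequality says that $\langle E\rangle\ge0$ for every choice of origin and every rescaling $(q,p)\mapsto(\kappa q,p/\kappa)$. Indeed, the infimum of $\langle E\rangle$ over these choices is $\Delta q\,\Delta p-1/2$.

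For independent systems that obey Heisenberg's inequality, any product of their excess actions has non-negative mean. Our postulate is that neither correlations nor new evidence can reverse this sign.

> **Epistemic restriction.** An epistemic state is *valid* if and only if each of its descendants satisfies the *joint uncertainty principle*
> $$\langle E_1E_2\cdots E_m\rangle\ge0 \tag{4}$$
> for every $m$ such that the descendant has at least $m$ degrees of freedom and finite moments of order $2m$.

We call Eq. (4) *level $m$* of the principle. Because of (O2), it holds in all affine canonical coordinates. By Williamson's theorem, level 1 is then the uncertainty principle of Ref. [1].

The reference to descendants is a consistency requirement: an agent who starts with permitted knowledge must not be able to reach forbidden knowledge. We do not assume that valid states have densities, or that their products are valid. Both facts will follow. We call the resulting theory *extended ERL mechanics*.

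### B. A second form of the restriction

For odd $k$, the polynomial $L_k$ is bounded above on $[0,\infty)$. Fix any $K$ that bounds both $L_3$ and $L_5$ there, and define two probability densities on $\mathbb R^2$:
$$\sigma_k(w)=\frac{K-L_k(2|w|^2)}{K+1}\,g(w),\qquad k=3,5. \tag{5}$$
A *$\sigma$-descendant* is defined like a descendant, except that (O1) may also adjoin $\sigma_3$ or $\sigma_5$.

We call $\mu$ *Heisenberg-stable* if $\Delta q\,\Delta p\ge1/2$ for every $\sigma$-descendant with one degree of freedom and finite variances.

### C. Measurements and transformations

A *process* from $n$ to $n'$ degrees of freedom is a Markov kernel $\eta(dy,dz'|z)$, where the outcome $y$ lies in a standard Borel space $Y$. A transformation has a single outcome, and a destructive measurement has $n'=0$. For a Borel set $B\subseteq Y$, write
$$\eta_B\mu=\int\eta(B\times\cdot\,|z)\,\mu(dz).$$
If $\mu$ involves further degrees of freedom, $\eta_B$ leaves them untouched.

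Following the notion of complete validity preservation in Ref. [1], we call $\eta$ *valid* if $\eta_B\mu$ is a non-negative multiple of a valid state for every $B$ and every valid $\mu$ on $n$ or more degrees of freedom. The condition is empty when no degree of freedom remains. Kernels that act identically on all valid states are identified.

## IV. Operational equivalence of extended ERL mechanics and Wigner-positive quantum mechanics

**Theorem 1 (Equivalence).** *Extended ERL mechanics is operationally equivalent to Wigner-positive quantum mechanics. Specifically:*

*(a) For a probability measure $\mu$ on $\mathbb R^{2n}$, the following are equivalent: (i) $\mu$ is valid; (ii) $\mu$ is Heisenberg-stable; (iii) $\mu$ has a density that is the Wigner function of a density operator.*

*(b) A process is valid if and only if it is the kernel of a Wigner-positive quantum instrument.*

*(c) These correspondences are one-to-one and preserve the statistics of every finite circuit.*

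### A. Operational formulation of Wigner-positive quantum mechanics

The preparations are the density operators with $W_\rho\ge0$. An *instrument* is a family of completely positive maps $\Phi_B$ on trace-class operators, countably additive in $B$, with $\Phi_Y$ trace preserving. It is *Wigner-positive* if there is a Markov kernel $\eta$ such that
$$W_{\Phi_B(\rho)}=\eta_BW_\rho \tag{6}$$
for every $B$ and every density operator $\rho$ with integrable Wigner function. For channels this is non-negativity of the Wigner kernel. For measurements it is non-negativity of the Weyl symbols of the POVM elements.

### B. Preparations

**Lemma 2 (Necessity).** If $\hat\mu\ge0$, then $\mu$ is valid and Heisenberg-stable.

*Proof.* By Eq. (5),
$$\hat\sigma_k=\frac{K|0\rangle\langle0|+|k\rangle\langle k|}{K+1}\ge0. \tag{7}$$
By Lemma 1(c), every $\sigma$-descendant $\nu$ therefore has $\hat\nu\ge0$, and the left side of Eq. (2) is non-negative for $\nu$. As $s\to1$ we have $e_s(z_j)\to E_j$, with $|e_s(w)|\le(|w|^2+1)/2$. Dominated convergence gives Eq. (4). Level 1, applied to all translates and rescalings, gives Heisenberg's inequality. ∎

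For the converse, let $\mathcal F$ be any family of epistemic states closed under the elementary operations. Call an $n$-mode vector $\psi$ *certified* if
$$\langle\psi|\hat\nu|\psi\rangle\ge0\quad\text{for all }\nu\in\mathcal F\text{ with }n\text{ degrees of freedom.}$$
Our aim is to certify every vector.

Certification is preserved by scalar multiplication and, since each $\hat\nu$ is bounded, by norm limits. By Lemma 1(c), it is also preserved by:

- Gaussian unitaries, through (O2);
- tensoring with the vacuum, through (O3);
- taking the partial inner product with the vacuum, through (O1).

Every pure Gaussian vector is a Gaussian unitary applied to the vacuum, so partial inner products with such vectors are allowed too. In the Bargmann representation this gives three rules.

**(R1)** If a homogeneous polynomial $f(x)$ is certified, so is $f(Mx)$ for every complex rectangular matrix $M$. By homogeneity we may assume $\|M\|\le1$, so that $M$ is a block of a unitary matrix. Adjoin vacua, apply the corresponding passive unitary, and project the surplus modes onto the vacuum.

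**(R2)** A variable of a certified vector may be set to a constant. This is a partial inner product with a coherent state.

**(R3)** If the polynomial $v\,h(u,x)$ is certified, so is $\partial_uh(0,x)$. This is the partial inner product with $\Omega_\lambda$ on the modes $u,v$.

**Lemma 3 (Filtering).** Suppose that level $m$ holds for all members of $\mathcal F$ with $m$ degrees of freedom and all moments finite. Then $x_1x_2\cdots x_m$ is certified.

*Proof.* Take $\nu\in\mathcal F$ with $m$ degrees of freedom. For each $j$, adjoin an ancilla $a_j$ with distribution $g$ and apply the symplectic rotation
$$z_j'=\sqrt s\,z_j+\sqrt{1-s}\,a_j,\qquad w_j=\sqrt s\,a_j-\sqrt{1-s}\,z_j .$$
Read out $w_j$ with outcome 0. The prior of $a_j$ times the likelihood is proportional to
$$e^{-|a_j|^2-|w_j|^2}=e^{-\beta|z_j|^2}\exp\Big[-(1+s)\Big|a_j-\frac{\sqrt{s(1-s)}}{1+s}\,z_j\Big|^2\Big].$$
The posterior of $z$ is thus proportional to $e^{-\beta|z|^2}\nu(dz)$. Given $z$, the $z_j'$ are independent Gaussians with mean $2\sqrt s\,z_j/(1+s)$ and variance $\beta/2$ per coordinate. The conditional mean of the excess action of $z_j'$ is therefore $e_s(z_j)$.

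The posterior of $z'$ lies in $\mathcal F$ and has all moments finite. By Eq. (2), level $m$ for this posterior reads
$$0\le\mathrm{Tr}\big[\hat\nu\,N_1\cdots N_m\,s^{N_1+\dots+N_m}\big]=s^m\langle1,\dots,1|\hat\nu|1,\dots,1\rangle+O(s^{m+1}),$$
where the error estimate uses the boundedness of $\hat\nu$. Divide by $s^m$ and let $s\to0$. ∎

**Lemma 4 (From products to all vectors).** If $x_1\cdots x_m$ is certified for every $m$, then $\hat\nu\ge0$ for every $\nu\in\mathcal F$.

*Proof.* By (R1), every product of linear forms is certified. Setting an extra variable to 1 by (R2), so is every product of affine forms.

Let $P(x)$ be any polynomial and $u$ a new variable. By polarization, the $d$th powers of linear forms span the homogeneous polynomials of degree $d$. We can therefore write
$$uP(x)=\sum_{j=1}^r\ell_j(u,x)^{d_j}$$
with complex linear forms $\ell_j$. Put
$$h_\epsilon(u,x)=\prod_{j=1}^r\big(1+\epsilon\,\ell_j^{d_j}\big)=1+\epsilon\,uP(x)+O(\epsilon^2).$$
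Each factor is a polynomial in one linear form, so it splits into affine factors. Hence $v\,h_\epsilon$ is certified. By (R3), so is
$$\epsilon^{-1}\partial_uh_\epsilon(0,x)=P(x)+O(\epsilon).$$
These polynomials have bounded degree, so they converge to $P$ in norm as $\epsilon\to0$. Thus every polynomial is certified, and polynomials are dense. ∎

### C. Heisenberg's inequality with two ancillas

The distributions $\sigma_3$ and $\sigma_5$ allow us to climb from each level to the next.

**Lemma 5 (Bootstrap).** Suppose that $\mathcal F$ is also closed under adjoining $\sigma_3$ and $\sigma_5$. If $x_1\cdots x_m$ is certified, then so is $x_1\cdots x_{m+1}$.

*Proof.* Write the certified vector as $u\varphi$, where $\varphi$ is the product of the other $m-1$ variables. By Eq. (3), the vector $\Psi=u\,e^{\lambda ux}\varphi$ is certified. Evaluate it on $\sigma_5\otimes\nu\in\mathcal F$, with $\sigma_5$ on the mode $u$. By Eq. (7),
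$$K\langle\Psi_0|\hat\nu|\Psi_0\rangle+\langle\Psi_5|\hat\nu|\Psi_5\rangle\ge0,$$
where $\Psi_k$ is $\sqrt{k!}$ times the coefficient of $u^k$ in $\Psi$. Here $\Psi_0=0$, and $\Psi_5$ is a nonzero multiple of $x^4\varphi$. Since $\nu$ is arbitrary, $x^4\varphi$ is certified.

By (R1) and two uses of Eq. (3), so is
$$(u_1+u_2)^4\,e^{\lambda(u_1x_1+u_2x_2)}\,\varphi .$$
Evaluate this on $\sigma_3\otimes\sigma_3\otimes\nu$. Only the coefficients of $1$, $u_1^3$, $u_2^3$ and $u_1^3u_2^3$ enter. The first three vanish, because every term has degree at least 4 in $(u_1,u_2)$. The last receives contributions from $4u_1u_2^3$, $6u_1^2u_2^2$ and $4u_1^3u_2$, and equals
$$2\lambda^2\,(x_1^2+3x_1x_2+x_2^2)\,\varphi .$$
This vector is therefore certified. The quadratic has discriminant 5, so it is a product of two independent linear forms. By (R1), $x_1x_2\varphi$ is certified. ∎

### D. Measurements and transformations

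**Lemma 6 (Coherent inputs suffice).** Let $\Phi$ be completely positive and trace non-increasing. Suppose that $\Phi(\rho)=\widehat{\eta_BW_\rho}$ for all coherent states $\rho$. Then $(\Phi\otimes\mathrm{id})(\rho)=\widehat{\eta_BW_\rho}$ for every density operator $\rho$ with integrable Wigner function, with any number of additional modes.

*Proof.* Coherent states of the enlarged system are products, so the identity holds for them. Fix a vector $\psi$, and let $F(\rho)$ be the expectation in $\psi$ of the difference between the two sides. Then $F(\rho)=\mathrm{Tr}(H\rho)-\int hW_\rho$ for a bounded operator $H$ and a bounded function $h$. Hence $d(z)=F(D_z\rho D_z^\dagger)$ is bounded and continuous.

For every $y$,
$$\int g(z-y)\,D_z\rho D_z^\dagger\,dz=\int W_\rho(z-y)\,|z\rangle\langle z|\,dz,$$
because both sides have Wigner function $(g*W_\rho)(\cdot-y)$. The integrals converge in trace norm, and the corresponding integrals of Wigner functions converge in $L^1$. Applying $F$ gives $g*d=0$, so $d=0$. ∎

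**Lemma 7 (Valid processes).** A process is valid if and only if it satisfies Eq. (6) for some instrument.

*Proof.* Suppose that Eq. (6) holds and that $\mu$ is valid. Lemmas 3 and 4, applied to the descendants of $\mu$, give $\hat\mu\ge0$. By Lemma 6, $\widehat{\eta_B\mu}=(\Phi_B\otimes\mathrm{id})(\hat\mu)\ge0$. By Lemma 2, the non-negative measure $\eta_B\mu$ is a multiple of a valid state.

Conversely, let $\eta$ be valid. Pair each input mode with a reference mode in the state $\Omega_\lambda$. Write the resulting Gaussian vector as $\Omega=\sum_ic_i|i,i\rangle$, where $i$ is a multi-index and $c_i>0$. Its Wigner function is valid, so
$$J_B=\widehat{\eta_BW_\Omega}$$
is positive and trace class. The process does not change the marginal of the reference. Hence
$$\mathrm{Tr}_{\rm out}J_B\le\mathrm{Tr}_{\rm out}J_Y=\sum_ic_i^2|i\rangle\langle i| .$$

Write $J_B=\sum_r|v_r\rangle\langle v_r|$ and define $V_r|i\rangle=c_i^{-1}\langle i|v_r\rangle$, with the inner product taken on the reference. For a finite combination $\xi=\sum\xi_i|i\rangle$, put $\chi=\sum\bar\xi_ic_i^{-1}|i\rangle$. Then
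$$\sum_r\|V_r\xi\|^2=\langle\chi|\mathrm{Tr}_{\rm out}J_B|\chi\rangle\le\|\xi\|^2,$$
with equality when $B=Y$. The $V_r$ thus extend to Kraus operators of a trace non-increasing map $\Phi_B$, with $\Phi_Y$ trace preserving and
$$(\Phi_B\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)=J_B. \tag{8}$$

The $J_B$ are positive and additive, and their traces form a measure. They are therefore countably additive in trace norm. So are the operators $\Phi_B(|i\rangle\langle j|)=\langle i|J_B|j\rangle/(c_ic_j)$. Since the $\Phi_B$ are uniformly bounded, they form an instrument.

Finally, take the matrix element of Eq. (8) in a coherent state $|y\rangle$ of the reference. On the classical side this integrates the reference against $(2\pi)^ng(y-w)$, which commutes with $\eta_B$. As $y$ varies, $\langle y|\Omega\rangle$ runs through nonzero multiples of all coherent states. The hypothesis of Lemma 6 therefore holds, and Lemma 1(a) gives Eq. (6). ∎

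### E. Proof of equivalence

For part (a) of Theorem 1, Lemma 1 shows that (iii) is equivalent to $\hat\mu\ge0$. By Lemma 2, this implies (i) and (ii).

If (i) holds, let $\mathcal F$ be the descendants of $\mu$. Lemmas 3 and 4 give $\hat\mu\ge0$.

If (ii) holds, let $\mathcal F$ be the $\sigma$-descendants of $\mu$. Heisenberg's inequality implies level 1, so Lemma 3 certifies $x_1$. Lemma 5 certifies every $x_1\cdots x_m$ by induction, and Lemma 4 gives $\hat\mu\ge0$.

Part (b) is Lemma 7.

For part (c), the map $\mu\mapsto\hat\mu$ is injective by Eq. (1). A kernel determines its instrument, because coherent states span a dense subspace of the trace class. By Lemma 6, the instrument determines the action of the kernel on valid states.

Now consider a circuit of $r$ valid processes acting on parts of a system prepared in a valid state $\mu$. Repeated use of Lemma 6 gives
$$\big(\eta^{(r)}_{B_r}\cdots\eta^{(1)}_{B_1}\mu\big)^{\wedge}=\Phi^{(r)}_{B_r}\cdots\Phi^{(1)}_{B_1}(\hat\mu).$$
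The mass of the measure on the left is the classical probability of the events $B_1,\dots,B_r$. By Lemma 1(a), it equals the trace of the right side, which is the quantum probability. The choice of each process may depend on the earlier events. ∎

### F. Consequences

*The extension goes beyond Gaussian mixtures.* The state $\sigma_3$ is valid. If it were a mixture of Gaussian states, almost every pure Gaussian component would lie in the span of $|0\rangle$ and $|3\rangle$. A Gaussian Bargmann function has no zeros, so the only such component is the vacuum. This contradicts Eq. (7).

*Heisenberg's inequality forbids any further extension.* Add any non-valid distribution to the theory. By Theorem 1(a), one copy of it, finitely many copies of $\sigma_3$ and $\sigma_5$, and elementary operations lead to a posterior with $\Delta q\,\Delta p<1/2$.

*The states of ERL mechanics are the marginals of states of maximal knowledge.* Say that a valid state has maximal knowledge if $\langle E_j\rangle=0$ for all $j$ in some affine canonical coordinates. Letting $s\to1$ in Eq. (2) gives $\mathrm{Tr}(\hat\mu N_j)=0$, so $\mu=g$ in those coordinates. Every Gaussian state has a Gaussian purification [20]. The marginals of such states are therefore exactly the states that Ref. [1] selects by maximizing entropy.

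## V. Conclusions

An uncertainty principle that is stable under Bayesian updating implies the positivity of the density operator and the complete positivity of the dynamics. Entropy maximization is not needed, and without it the reconstruction reaches all of Wigner-positive quantum mechanics. This is as far as Liouville mechanics on this phase space can go.

Three qualifications should be kept in view. First, one Gaussian distribution is still assumed, as the ancilla and readout noise in (O1) and (O3). Second, $\sigma_3$ and $\sigma_5$ were chosen with the quantum answer in mind. They show how little must be added to Heisenberg's inequality, whereas Eq. (4) is the postulate we propose. Third, our processes are arbitrary stochastic maps of the ontic state. We do not claim that each arises from a linear symplectic coupling to a valid ancilla, as the Gaussian transformations of Ref. [1] do.

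It remains open which other ancillas can play the role of $\sigma_3$ and $\sigma_5$, and whether a single distribution on one degree of freedom is enough.

## Appendix A: Why the restriction cannot be truncated

One might hope that conditioning and the use of many copies would make the higher levels of Eq. (4) redundant. They do not.

**Theorem 2.** *For each $m\ge1$ there is a family $\mathcal F_m$ of probability densities with the following properties.*

*(a) It contains the Wigner functions of all Gaussian states, and is closed under products, marginals and elementary operations.*

*(b) If a real polynomial $h$ of degree at most $2m$ has non-negative mean in all Gaussian states, then it has non-negative mean in every member of $\mathcal F_m$.*

*(c) It contains a density on $\mathbb R^2$ that is not the Wigner function of a density operator.*

By (b) and the separation theorem, the moments up to order $2m$ of any member are limits of those of Gaussian mixtures. The family therefore passes every closed condition on these moments that Wigner-positive states pass.

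*Proof.* Let $\mathcal F_m$ consist of the normalized densities
$$\mu(z)=G(z)\sum_jc_je^{t_j\cdot z}.$$
Here $G$ is the Wigner function of a centred Gaussian state, with covariance matrix $\gamma$, and the sum is finite. The real coefficients $c_j$ may be negative, but we require
$$\sum_jc_je^{t_j\cdot z}R(t_j)\ge0 \tag{A1}$$
for all $z$ and all everywhere non-negative polynomials $R$ of degree at most $2m$. Taking $R=1$ shows that $\mu\ge0$.

(a) Sums with one term give the Gaussian states. For a product of two members, Eq. (A1) for the second factor shows that
$$t\mapsto\sum_kc_k'e^{t_k'\cdot z'}R(t,t_k')$$
is a non-negative polynomial of degree at most $2m$. Equation (A1) for the first factor then applies to it. This also covers (O1).

A linear symplectic map transforms the $t_j$ linearly. A translation by $d$ replaces $t_j$ by $t_j+\gamma^{-1}d$, and $c_j$ by a common positive multiple of $c_je^{-t_j\cdot d}$. Both preserve Eq. (A1).

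For (O3), we may translate so that the outcome is 0. Completing the square gives
$$G(z,w)\,g(w)\propto G'(z)\,H(w-Mz),$$
where $H$ is a centred Gaussian density and $M$ is a matrix. By Lemma 1(c), $G'$ is the Wigner function of a centred Gaussian state. Writing $t_j=(t_j',t_j'')$, the posterior is proportional to
$$G'(z)\sum_jc_j\int H(w)\,e^{t_j\cdot(z,\,w+Mz)}\,dw .$$
This has the required form, with exponents $t_j'+M^Tt_j''$. Its condition (A1) is the average over $H$ of the original condition at the point $(z,w+Mz)$, for the polynomial $R(t'+M^Tt'')$. Omitting the factor $g$ handles marginals.

(b) The polynomial $R(t)=\int h(z+\gamma t)G(z)\,dz$ is the mean of $h$ in a displaced Gaussian state, so it is non-negative. Its degree is at most $2m$. Completing the square gives $\int hG\,e^{t\cdot z}dz=R(t)\int G\,e^{t\cdot z}dz$. Therefore
$$\langle h\rangle_\mu=\int G(z)\sum_jc_je^{t_j\cdot z}R(t_j)\,dz\ge0 .$$

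(c) Take
$$\mu(q,p)\propto g(q,p)\Big[\sum_{j=1}^{m+1}\big(e^{jq}+e^{-jq}\big)-4^{-(m+1)}\Big].$$
The exponents lie on a line. On that line, $R$ is a sum of squares of polynomials $r$ of degree at most $m$. The $(m+1)$th finite difference of such an $r$ vanishes, so for either sign
$$r(0)=\sum_{j=1}^{m+1}(-1)^{j+1}\binom{m+1}{j}r(\pm j).$$
The Cauchy–Schwarz inequality gives $r(0)^2\le4^{m+1}\sum_jr(\pm j)^2$. Choosing the sign for which $e^{\pm jq}\ge1$ proves Eq. (A1).

On the other hand, $\hat\mu$ is a finite combination of projectors onto distinct coherent states, in which the vacuum has a negative coefficient. Distinct coherent states are linearly independent, so some $\psi$ is orthogonal to all of them except the vacuum. Then $\langle\psi|\hat\mu|\psi\rangle<0$. ∎

## Appendix B: Why the reconstruction cannot be enlarged

**Theorem 3.** *Let a subtheory of quantum mechanics contain Gaussian quantum mechanics and be closed under composition and conditioning on outcomes. Suppose that each of its states has a probability distribution on phase space that reproduces the statistics of all quadratures. Then all of its states and instruments are Wigner-positive.*

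The statement for states is well known. The results of Ref. [6] derive its hypothesis from noncontextuality.

*Proof.* The quadrature statistics fix the characteristic function of the distribution, and it equals that of $W_\rho$. Hence $W_\rho\ge0$.

Let $\{\Phi_B\}$ be an instrument of the subtheory. Applied to half of $\Omega_\lambda^{\otimes n}$, the map $\Phi_B$ gives an operator with non-negative Wigner function. Integrate the reference coordinates against a non-negative Schwartz function $k$. This shows that $\Phi_B(\hat k_\epsilon)$ has non-negative Wigner function, where
$$k_\epsilon(z)=e^{-\epsilon|z|^2}\,(g_\epsilon*k)\big(\sqrt{1-\epsilon^2}\,\bar z\big),\qquad\epsilon=\frac{1-\lambda^2}{1+\lambda^2}.$$
Here $\bar z$ is $z$ with its momenta reversed, and $g_\epsilon\propto e^{-|w|^2/\epsilon}$ is normalized.

As $\lambda\to1$, the function $k_\epsilon$ tends to $k(\bar z)$ in the Schwartz topology. The corresponding operators therefore converge in trace norm, and the output Wigner functions converge pointwise. It follows that $k\mapsto W_{\Phi_B(\hat k)}$ preserves non-negativity.

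The integral of this function is $\mathrm{Tr}\,\Phi_B(\hat k)$, which is countably additive in $B$ and equals $\int k$ when $B=Y$. We thus have a positive, mass-preserving linear map from Schwartz functions to measures on $Y\times\mathbb R^{2n'}$. It extends by continuity to $L^1$. By disintegration on standard Borel spaces [21], it is given by a Markov kernel $\eta$. Equation (6) holds for coherent states by construction, and in general by Lemma 6. ∎
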